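\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Virt}{\mathsf{Virt}}
\newcommand{\OEpi}{\mathsf{OEpi}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\Herm}{\mathsf{Herm}}
\newcommand{\op}{\mathsf{op}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
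\DeclareMathOperator{\Lin}{\mathsf{Lin}}
\DeclareMathOperator{\sh}{\mathsf{sh}}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Loc}{\mathsf{Loc}}
\DeclareMathOperator{\Locid}{\mathsf{Locid}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\type}{\mathsf{type}}
\DeclareMathOperator*{\colim}{\mathsf{colim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{xxthm}{Theorem}
\renewcommand{\thexxthm}{\Alph{xxthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Mackey functors and thick ideals in Weiss calculus]{Mackey functors and a thick subcategory theorem for Weiss calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Goodwillie calculus, Glasman identified excisive endofunctors of spectra with spectral Mackey functors, and Arone, Barthel, Heard and Sanders classified their thick tensor ideals. We prove analogues of both results in real, complex and quaternionic Weiss calculus. On virtual inner product spaces, polynomial functors are the genuine spectra parametrized by orthogonal epimorphisms. This establishes a corrected form of a prediction of Barwick, Dotto, Glasman, Nardin and Shah. We classify the thick ideals of compact functors, with or without a bound on the degree, by the chromatic types of their derivatives. We deduce a thick subcategory theorem for compact functors on Weiss's original category.
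\end{abstract}
\maketitle

\section{Introduction}

Let $\kk$ be $\R$, $\mathbb{C}$ or $\mathbb{H}$, and let $\Vect$ be the $\infty$-category of finite-dimensional inner product spaces over $\kk$ and linear isometric embeddings. Weiss calculus~\cite{Wei95} studies a functor $F\colon\Vect\to\Sp$ through a tower
\[
F\longrightarrow\cdots\longrightarrow P_dF\longrightarrow\cdots\longrightarrow P_1F\longrightarrow P_0F
\]
of polynomial functors. The $n$-th layer $D_nF$ is determined by the derivative $\partial_nF$, a spectrum with an action of the isometry group $\Aut(n)$ of $\kk^n$. This paper is about the ways in which the layers can be glued together.

In Goodwillie calculus the answer depends on the source category. For functors from pointed spaces to spectra, Dwyer and Rezk showed that the cross-effects identify reduced finitary $d$-excisive functors with diagrams of spectra on a category of finite sets and surjections, see~\cite{AC16}. For functors from spectra to spectra the cross-effects acquire transfers, and Glasman~\cite{Gla} showed that one obtains spectral Mackey functors. Barthel, Hilman and Konovalov~\cite{BHK} made this equivalence symmetric monoidal. This second category behaves like a category of genuine equivariant spectra, and Arone, Barthel, Heard and Sanders~\cite{ABHS} classified its thick tensor ideals.

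Put $\OEpi=\Vect^{\op}$, the $\infty$-category of orthogonal epimorphisms, and use the subscript $\leq d$ for the objects of dimension at most $d$. Barwick, Dotto, Glasman, Nardin and Shah~\cite[Example 10]{BDGNS} predicted that the stable homotopy theory parametrized by $\OEpi_{\leq d}$ governs Weiss calculus in the manner of Glasman's theorem. Barnes, K\k{e}dziorek and Taggart~\cite{BKT} found instead an analogue of the Dwyer--Rezk theorem,
\[
\Poly^{\leq d}(\Vect,\Sp)\simeq\Fun(\OEpi_{\leq d},\Sp),
\]
and concluded that the prediction fails, since there are no transfers. They also observed that this category is not rigid, unlike the one in~\cite{ABHS}. Another classification, by coalgebra structures on the derivatives, is due to Malin and Taggart~\cite{MT}.

We show that the prediction holds once the source category is stabilized. Finite spectra are obtained from finite pointed spaces by inverting the circle. In the same way we invert $\kk$ under direct sum, and obtain the $\infty$-category $\Virt$ of \emph{virtual inner product spaces}. Weiss's constructions apply to functors on $\Virt$ without change. Passing to $\Virt$ makes the shift $F\mapsto F(\kk\oplus-)$ invertible, which leaves the homogeneous functors as they were and alters only the gluing.

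On the parametrized side, a presheaf on $\OEpi_{\leq d}$ is a functor on $\Vect_{\leq d}$, whose values play the role of fixed points. We define $\Sp^{\OEpi_{\leq d}}$ by inverting the tautological sphere $W\mapsto S^W$ for the pointwise smash product. Evaluation at $\kk^n$ extends to a geometric fixed point functor $\Phi^n$. We allow $d=\infty$, in which case $\Poly^{\leq d}$ means all functors.

\begin{xxthm}\label{A}
For $0\leq d\leq\infty$ there is an equivalence
\[
\Poly^{\leq d}(\Virt,\Sp)\simeq\Sp^{\OEpi_{\leq d}}
\]
of rigidly-compactly generated symmetric monoidal $\infty$-categories, taking Day convolution to the smash product. It identifies the Weiss tower with isotropy separation, and $\partial_n$ with $\Phi^n$ suspended by the adjoint representation. For finite $d$, the cross-effects identify both sides with spectral Mackey functors on $\OEpi_{\leq d}$, in the sense of Definition~\ref{def:mackey}.
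\end{xxthm}

The terms on the parametrized side need justification, because $\OEpi_{\leq d}$ is not orbital for $d\geq2$ (Remark~\ref{rem:orbital}). In this respect it resembles the orbit category of a compact Lie group. For finite $d$ we show that $\Sp^{\OEpi_{\leq d}}$ is the universal stable theory in which the orbits are dualizable, a property that also characterizes genuine $G$-spectra~\cite{Cam,Cno}. We also show that the mapping spectra between orbits are Thom spectra over spaces of spans. Restriction from $\Virt$ to $\Vect$ forgets the transfers and returns the classification of~\cite{BKT}.

Theorem~\ref{A} opens Weiss calculus to tensor triangular geometry. Fix a prime $p$. The \emph{type} of a finite $p$-local spectrum is the least $h$ for which its Morava $K$-theory $K(h)_*$ is nonzero, and is $\infty$ for the zero spectrum. Call a function $t\colon\{n\in\N\mid n\leq d\}\to\N\cup\{\infty\}$ \emph{admissible} if it satisfies the following inequalities whenever both sides are defined:
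\[
\begin{array}{ll}
t(n+1)\leq t(n)&\text{for $\kk=\mathbb{C}$ or $\mathbb{H}$,}\\[2pt]
t(n+2)\leq t(n)&\text{for $\kk=\R$ and $p$ odd,}\\[2pt]
t(n+2)\leq t(n)\ \text{ and }\ t(n+1)\leq t(n)+1\quad&\text{for $\kk=\R$ and $p=2$.}
\end{array}
\]

\begin{xxthm}\label{B}
For $0\leq d\leq\infty$, the assignment
\[
t\longmapsto\{F\mid\type\partial_nF\geq t(n)\text{ for all }n\}
\]
is a bijection from admissible functions to thick ideals of compact objects in $\Poly^{\leq d}(\Virt,\Sp_{(p)})$. Every admissible function is the sequence of types of the derivatives of a single compact functor.
\end{xxthm}

Here the thick ideals are just the thick subcategories that are closed under $F\mapsto F(-\pm\kk)$. The Balmer spectrum is given in Corollary~\ref{cor:spc}. Chromatic blueshift occurs only in orthogonal calculus at the prime $2$, between derivatives of opposite parity, and there it is exactly one. In Goodwillie calculus, by contrast, every inclusion between primes attached to different derivatives has blueshift one or two~\cite{ABHS}. The other close relatives of Theorem~\ref{B} are the classifications for genuine $G$-spectra~\cite{BS17,BGH20,BHLM}. From these we use only an inequality for the group of order two.

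The case $d=\infty$ has no counterpart in~\cite{ABHS}, and it needs more than isotropy separation, since the derivatives no longer detect all functors. We treat it by showing that a high shift of a compact functor splits into its layers, which are then controlled by complex orientations. This case also gives a theorem about Weiss's original, non-rigid category, whose compact objects are the compact polynomial functors of all degrees.

\begin{xxthm}\label{C}
The radical thick ideals of compact objects in $\Fun(\Vect,\Sp_{(p)})$, for the pointwise smash product, correspond bijectively to pairs $(t,t_\infty)$, where $t$ is admissible on $\N$ and $t_\infty\in\N\cup\{\infty\}$ satisfies $t(n)\leq t_\infty$ for all large $n$. The ideal associated with $(t,t_\infty)$ is
\[
\{X\mid\type X(\kk^n)\geq t(n)\text{ for all }n,\text{ and }\type P_0X\geq t_\infty\}.
\]
\end{xxthm}

The link between the two sides of Theorem~\ref{A} is a Fourier transform whose kernel is the sphere of linear maps $V\to W$. Malin and Taggart~\cite{MT} studied a contravariant transform with this kernel, in connection with a conjecture of Behrens. The computation that makes our transform an equivalence is taken from~\cite{Wei95,BKT}.

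\section{Polynomial functors}

Put $\delta=\dim_\R\kk$, and let $\Ad_n$ be the adjoint representation of $\Aut(n)$. Let $\Lin(V,W)$ be the real vector space of $\kk$-linear maps. Taking adjoints gives $\Lin(V,W)\cong\Lin(W,V)$ and makes $\Lin$ covariant in both variables. We write $\Hom$ for mapping spectra and $(-)^\omega$ for compact objects. The thick subcategory, localizing subcategory and localizing ideal generated by a collection of objects are denoted by $\thick$, $\Loc$ and $\Locid$.

For $0\leq d\leq\infty$, give $\cC_d=\Fun(\Vect_{\leq d},\Sp)$ the pointwise smash product, with unit $\one$, and put $\cC=\cC_\infty$. The \emph{orbits} and \emph{spheres} are the functors
\[
o_n(W)=\Sigma^\infty_+\Vect(\kk^n,W),\qquad T^V(W)=\Sigma^\infty S^{\Lin(V,W)},
\]
and we use the same names for their restrictions to $\Vect_{\leq d}$. The functor $V\mapsto T^V$ is symmetric monoidal for the direct sum. We write $T^n=T^{\kk^n}$, which is the $n$-th smash power of the tautological sphere $T=T^1$. We will use four known facts.

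\begin{enumerate}
\item[(P1)] The cross-effects $X^{(n)}(V)=\Hom(T^n,X(V\oplus-))$ sit in fibre sequences
\[
X^{(d+1)}(V)\longrightarrow X(V)\longrightarrow\tau_dX(V):=\lim_{0\neq U\subseteq\kk^{d+1}}X(V\oplus U),
\]
whose first map is induced by $T^0\to T^{d+1}$. The functor $X$ is $d$-polynomial when $X^{(d+1)}\simeq0$, and $P_dX=\colim_j\tau_d^jX$. See~\cite[\S2, Proposition 5.3, Theorem 6.3]{Wei95}.
\item[(P2)] In $\cC$ we have $\thick(T^0,\dots,T^d)=\thick(o_0,\dots,o_d)=\Poly^{\leq d}(\Vect,\Sp)^\omega$. See~\cite[Lemma 2.6, Theorem 3.8]{BKT}.
\item[(P3)] The canonical map $\Sigma^\infty_+\Vect(V,V')\to\Hom(T^V,T^{V'})$ is an equivalence. See~\cite[Lemma 3.5]{BKT} and~\cite[Example 5.7]{Wei95}.
\item[(P4)] The $n$-homogeneous functors are those of the form $H_\Theta=(T^n\wedge\Theta)_{h\Aut(n)}$ for a Borel $\Aut(n)$-spectrum $\Theta$. In particular $T^n$ is $n$-homogeneous. We have $D_nX\simeq H_{\partial_nX}$, where $\partial_nX=(P_nX)^{(n)}(0)$. See~\cite[Theorem 7.3]{Wei95} and~\cite[Theorem 4.2]{BKT}.
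\end{enumerate}

By (P2), the spheres $T^n$ are compact in $\cC_d$ and generate $\cC_d^\omega$ as a thick subcategory. Hence compact functors are closed under smash products and take values in finite spectra. Our first lemma is a monoidal form of the main theorem of~\cite{BKT}, with no bound on the degree.

\begin{lem}\label{lem:fourier}
The functor $V\mapsto T^V$ extends to a symmetric monoidal equivalence $\Fun(\OEpi,\Sp)\to\cC$, where the source carries Day convolution.
\end{lem}
\begin{proof}
The universal property of Day convolution~\cite[\S4.8.1]{HA} provides a symmetric monoidal, colimit-preserving extension. It takes the representable presheaves to a set of compact generators by (P2), and is fully faithful on them by (P3).
\end{proof}

We next set up isotropy separation. For finite $d$, let $c_d$ be the cofibre of $o_{d+1}\to\one$, and put
\[
\epsilon_d=\colim_j c_d^{\wedge j},\qquad s_n=\epsilon_n\wedge o_n.
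\]

\begin{lem}\label{lem:sep}
Let $d$ be finite.
\begin{enumerate}
\item The functor $\epsilon_d$ is an idempotent algebra in $\cC$, and restriction identifies its modules with $\cC_d$. We have $\epsilon_d\wedge o_{d+1}\simeq0$, and the fibre of $\one\to\epsilon_d$ lies in $\Locid(o_{d+1})$.
\item We have $\cC_d=\Loc(s_0,\dots,s_d)$, and $X\wedge s_n\simeq X(\kk^n)\wedge s_n$ for every $X\in\cC$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $\Sph\to c_d(W)$ is an equivalence if $\dim W\leq d$. Otherwise it is null, because $\Vect(\kk^{d+1},W)$ is nonempty. So $\epsilon_d$ has the value $\Sph$ in dimensions at most $d$ and vanishes above. Functors vanishing above dimension $d$ are exactly the right Kan extensions from $\Vect_{\leq d}$. The fibre of each map $c_d^{\wedge j}\to c_d^{\wedge(j+1)}$ is $c_d^{\wedge j}\wedge o_{d+1}$. This proves (1).

The functors concentrated in dimension $n$ form a copy of $\Sp^{B\Aut(n)}$, in which $s_n$ is the generator $\Sigma^\infty_+\Aut(n)$. Every object of $\cC_d$ is a finite extension of such functors. The last assertion is the shearing equivalence for a free action.
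\end{proof}

Write $\sh^mX=X(\kk^m\oplus-)$. This defines a symmetric monoidal functor $\cC_d\to\cC_{d-m}$ with $\sh^mT^j\simeq\Sigma^{\delta jm}T^j$.

\begin{lem}\label{lem:ind}
The functor $\sh^m$ has a left adjoint $\ind$, with $\ind\one\simeq o_m$ and
\[
\ind(\sh^mA\wedge B)\simeq A\wedge\ind B.
\]
\end{lem}
\begin{proof}
The functor $W\mapsto\kk^m\oplus W$ identifies $\Vect_{\leq d-m}$ with the $\infty$-category of objects under $\kk^m$ in $\Vect_{\leq d}$. Thus $\sh^m$ is restriction along the left fibration with fibres $\Vect(\kk^m,W)$. Left Kan extension along a left fibration is the fibrewise colimit, and both formulas follow.
\end{proof}

\begin{lem}\label{lem:split}
If $Y\in\cC^\omega$, then $D_jY\in\thick(T^j)$ for all $j$, where $D_0=P_0$. For all large $N$ there is a finite splitting $\sh^NY\simeq\bigvee_j\sh^ND_jY$.
\end{lem}
\begin{proof}
The first claim holds because $D_j$ is exact and $T^i$ is $i$-homogeneous. By (P3),
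\[
\Hom(\sh^NT^i,\sh^NT^j)\simeq\Sigma^{\delta(j-i)N}\Sigma^\infty_+\Vect(\kk^i,\kk^j).
\]
So if $A\in\thick(T^0,\dots,T^{j-1})$ and $B\in\thick(T^j)$, the connectivity of $\Hom(\sh^NA,\sh^NB)$ tends to infinity with $N$. In particular, each of the finitely many nonzero connecting maps $P_{j-1}Y\to\Sigma D_jY$ becomes null after applying $\sh^N$ for large $N$.
\end{proof}

\section{The Mackey functor classification}

We use the formal inversion of an object in a small or presentable symmetric monoidal $\infty$-category, see~\cite[\S2]{Rob15}.

\begin{definition}
Put $\Virt=\Vect[\kk^{-1}]$ and $\cE_d=\Sp^{\OEpi_{\leq d}}=\cC_d[T^{-1}]$. For finite $n\leq d$, evaluation at $\kk^n$ inverts $T$, and we write $\Phi^n\colon\cE_d\to\Sp^{B\Aut(n)}$ for its symmetric monoidal, colimit-preserving extension.
\end{definition}

The cyclic permutation of $\kk^3$ lies in the identity component of $\Aut(3)$. By~\cite[Proposition 2.19, Corollary 2.22]{Rob15}, both inversions are therefore computed by telescopes. Thus the objects of $\Virt$ are the differences $V-\kk^j$, and
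\[
\Virt(\kk^m,\kk^n)\simeq\colim_j\Vect(\kk^{m+j},\kk^{n+j}).
\]
The formulas of (P1) make sense for virtual $V$. They define cross-effects, polynomial functors and $P_d$ on $\Fun(\Virt,\Sp)$, compatibly with restriction to $\Vect$. The derivatives of a functor on $\Virt$ are by definition those of its restriction.

Since $T\wedge-$ preserves compact objects, $\cE_d$ is compactly generated, and $\cE_d^\omega$ is the telescope of $T\wedge-$ on $\cC_d^\omega$. We give objects of $\cC_d$ and their images in $\cE_d$ the same names. Every compact object of $\cE_d$ has the form $T^{-a}\wedge X$ with $X\in\cC_d^\omega$, and for such $X$ and any $Y\in\cC_d$ we have
\begin{equation}\label{eq:hom}
\Hom_{\cE_d}(X,Y)\simeq\colim_j\Hom_{\cC_d}(X\wedge T^j,Y\wedge T^j).
\end{equation}
The invertible objects $T^n$, $n\in\mathbb{Z}$, are compact generators and include the unit. So $\cE_d$ is rigidly-compactly generated. By base change from Lemma~\ref{lem:sep}(1), $\cE_d$ is the $\infty$-category of $\epsilon_d$-modules in $\cE_\infty$.

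The next lemma shows that the choice to invert $T$ is forced. The argument with the symmetry is in the spirit of Campion~\cite{Cam}.

\begin{lem}\label{lem:univ}
Let $d$ be finite, and let $f\colon\cC_d\to\cD$ be a symmetric monoidal left adjoint to a presentably symmetric monoidal stable $\infty$-category. Then $f$ inverts $T$ if and only if it takes all orbits to dualizable objects.
\end{lem}
\begin{proof}
If $f$ inverts $T$, the orbits become dualizable by (P2). Conversely, if they become dualizable, then so does $A=f(T^2)$. The symmetry of $T^2\wedge T^2$ comes from the identity component of $\Aut(4)$, so the symmetry of $A\otimes A$ is homotopic to the identity. After dualizing one factor, this says that the composite
\[
A^\vee\otimes A\xrightarrow{\ \mathsf{ev}\ }\one\xrightarrow{\ \mathsf{coev}\ }A^\vee\otimes A
\]
is the identity. So $A\otimes\mathsf{ev}$ is split injective. It is split surjective by a triangle identity, and hence the cofibre $B$ of $\mathsf{ev}$ satisfies $A\otimes B\simeq0$. By Lemma~\ref{lem:sep}(2), the unit of $\cC_d$ lies in $\Locid(T^2)$. Therefore $B\simeq0$, so $A$ and $f(T)$ are invertible.
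\end{proof}

\begin{lem}\label{lem:equiv}
The functor $V\mapsto T^V$ extends to $\Virt\to\cE_\infty$, and
\[
E\longmapsto F_E,\qquad F_E(V)=\Hom(\one,T^V\wedge E),
\]
is a symmetric monoidal equivalence $\cE_\infty\simeq\Fun(\Virt,\Sp)$. There are equivalences
\[
F_E^{(n)}\simeq F_{o_n\wedge E},\qquad P_dF_E\simeq F_{\epsilon_d\wedge E},
\]
natural in $E$, of which the first is also natural in $\kk^n\in\OEpi$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:fourier}, the $\infty$-categories $\cE_\infty$ and $\Fun(\Virt^{\op},\Sp)$ have the same universal property. Namely, a symmetric monoidal left adjoint from either one to a stable $\cD$ amounts to a symmetric monoidal functor $\Vect\to\cD$ that inverts $\kk$. The resulting equivalence sends $E$ to $V\mapsto\Hom(T^V,E)$. Every object of $\Virt$ is invertible, so $V\mapsto-V$ is a symmetric monoidal equivalence $\Virt\simeq\Virt^{\op}$. Composing the two gives $E\mapsto F_E$.

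To compute cross-effects, note that $(\cC^\omega)^{\op}$ is the free idempotent-complete stable $\infty$-category on $\Vect$. A functor $G$ from $\Vect$ to such an $\infty$-category therefore has an exact extension $X\mapsto\{X,G\}$, and this construction commutes with exact functors on the target. If $G$ takes values in spectra, then $\{X,G\}=\Hom(X,G)$. Now take $G\colon\Vect\to\cC$ to be $U\mapsto T^U$. Evaluation at $W$, the symmetry of $\Lin$, and (P3) give
\[
\{T^n,G\}(W)\simeq\Hom(T^n,T^W)\simeq o_n(W).
\]
Applying the exact functor $\Hom_{\cE_\infty}(\one,-\wedge T^V\wedge E)$ to the equivalence $\{T^n,G\}\simeq o_n$ yields
\[
F_E^{(n)}(V)=\Hom(T^n,F_E(V\oplus-))\simeq F_{o_n\wedge E}(V).
\]
By naturality in $\kk^n$, the map $F_E^{(d+1)}\to F_E$ is induced by $o_{d+1}\to\one$. Hence $\tau_dF_E\simeq F_{c_d\wedge E}$. Iterating and passing to the colimit gives the formula for $P_d$.
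\end{proof}

\begin{lem}\label{lem:top}
For finite $n$ and $E\in\cE_n$, there is a natural $\Aut(n)$-equivariant equivalence
\[
\Hom_{\cE_n}(\one,o_n\wedge E)\simeq S^{\Ad_n}\wedge\Phi^nE.
\]
\end{lem}
\begin{proof}
We claim that
\[
\Hom_{\cE_n}(A,E)\longrightarrow\Hom_{\Sp^{B\Aut(n)}}(\Phi^nA,\Phi^nE)
\]
is an equivalence for $A\in\Locid(o_n)$. In $\cC_n$ we have $o_n=s_n$, so $o_n\wedge T\simeq\Sigma^{\delta n}o_n$. Thus $\Locid(o_n)=\Loc(o_n)$ in $\cE_n$, and we may take $A=o_n$. Both sides then preserve colimits in $E$, so we may take $E=T^{-a}\wedge X$ with $X\in\cC_n$. By~\eqref{eq:hom}, the source is the colimit of the spectra $\Hom_{\cC_n}(o_n\wedge T^{a+j},X\wedge T^j)$. Since $o_n\wedge T^{a+j}$ is a suspension of $o_n$, the Yoneda lemma shows that each of these maps to the target by an equivalence. This proves the claim.

The dual $o_n^\vee$ is a retract of $o_n^\vee\wedge o_n\wedge o_n^\vee$, so the claim applies to it. We obtain
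\[
\Hom_{\cE_n}(o_n^\vee,E)\simeq(\Aut(n)_+\wedge\Phi^nE)^{h\Aut(n)}\simeq S^{\Ad_n}\wedge\Phi^nE,
\]
where the second step is the Wirthm\"uller equivalence~\cite[II.6]{LMS}.
\end{proof}

We now compute the maps between orbits by a version of tom Dieck's splitting. The polar decomposition in the proof is the one familiar from Miller's splitting of Stiefel manifolds~\cite{Mil85}.

\begin{lem}\label{lem:tomdieck}
For $m\leq d<\infty$ and $X\in\cC_d$, there is a natural equivalence
\[
\Hom_{\cE_d}(o_m,X)\simeq\bigvee_{j=0}^{d-m}\bigl(S^{\Ad_j}\wedge X(\kk^m\oplus\kk^j)\bigr)_{h\Aut(j)}.
\]
\end{lem}
\begin{proof}
Lemma~\ref{lem:ind} and~\eqref{eq:hom} identify the left side with $\Hom_{\cE_{d-m}}(\one,\sh^mX)$. So we may assume $m=0$.

Let $\Herm_j$ be the space of self-adjoint endomorphisms of $\kk^j$, so that $\Lin(\kk^j,\kk^j)=\Herm_j\oplus\Ad_j$. The formula $(f,A)\mapsto fe^A$ identifies $\Vect(\kk^j,W)\times\Herm_j$ with the open set of injective maps in $\Lin(\kk^j,W)$. Collapsing onto this set and then applying $(f,B)\mapsto(f,fB)$ gives $\Aut(j)$-equivariant maps
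\[
T^j\wedge S^{\Ad_j}\longrightarrow o_j\wedge S^{\Lin(\kk^j,\kk^j)}\longrightarrow o_j\wedge T^j.
\]
Cancelling $T^j$, we obtain an equivariant map $\theta_j\colon S^{\Ad_j}\wedge\one\to o_j$ in $\cE_d$. Together with the counit $(o_j\wedge X(\kk^j))_{h\Aut(j)}\to X$, it induces
\[
\bigl(S^{\Ad_j}\wedge X(\kk^j)\bigr)_{h\Aut(j)}\longrightarrow\Hom_{\cE_d}(\one,X).
\]
The sum of these maps is a transformation between colimit-preserving functors of $X$. By Lemma~\ref{lem:sep}(2), it suffices to show that it is an equivalence for $X=s_n$.

In that case only the summand $j=n$ is nonzero, and the map is
\[
\theta_n\colon S^{\Ad_n}\longrightarrow\Hom_{\cE_n}(\one,o_n).
\]
By Lemma~\ref{lem:top} this is a map between spheres of the same dimension. Its composite with the map to $\Phi^no_n=\Sigma^\infty_+\Aut(n)$ is the Pontryagin--Thom collapse for $\Aut(n)\subset\Lin(\kk^n,\kk^n)$. That composite carries a generator in homology to a fundamental class, which is indivisible. So $\theta_n$ has degree $\pm1$.
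\end{proof}

\begin{definition}\label{def:mackey}
For finite $d$, the \emph{Burnside category} $\cB_d$ is the full spectrally enriched subcategory of $\cE_d$ on $o_0,\dots,o_d$. A \emph{spectral Mackey functor} on $\OEpi_{\leq d}$ is a spectrally enriched functor $\cB_d\to\Sp$.
\end{definition}

This follows the definition of the Burnside category of a compact Lie group~\cite[V.9]{LMS}. By Lemma~\ref{lem:tomdieck},
\[
\cB_d(o_m,o_n)\simeq\bigvee_{j=0}^{d-m}\bigl(S^{\Ad_j}\wedge\Vect(\kk^n,\kk^m\oplus\kk^j)_+\bigr)_{h\Aut(j)}.
\]
This is a Thom spectrum over the space of spans $\kk^m\leftarrow U\to\kk^n$ in $\OEpi_{\leq d}$, twisted by the adjoint representation of the kernel of the left leg. The summand $j=0$ is $\Sigma^\infty_+\OEpi(\kk^m,\kk^n)$. The other summands are the transfers.

\begin{thm}[Theorem~\ref{A}]
For $0\leq d\leq\infty$, the functor $E\mapsto F_E$ is a symmetric monoidal equivalence $\cE_d\simeq\Poly^{\leq d}(\Virt,\Sp)$, with
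\[
P_nF_E\simeq F_{\epsilon_n\wedge E},\qquad\partial_nF_E\simeq S^{\Ad_n}\wedge\Phi^nE
\]
for finite $n\leq d$. For finite $d$, the cross-effects $F^{(n)}(0)$ define an equivalence from $\Poly^{\leq d}(\Virt,\Sp)$ to spectral Mackey functors on $\OEpi_{\leq d}$. Under this equivalence and that of~\cite{BKT}, restriction to $\Vect$ corresponds to restriction along $\OEpi_{\leq d}\to\cB_d$.
\end{thm}
\begin{proof}
Lemma~\ref{lem:equiv} gives the equivalence for $d=\infty$ and the formula for $P_n$. For finite $d$, it shows that $F_E$ is $d$-polynomial exactly when $o_{d+1}\wedge E\simeq0$. By Lemma~\ref{lem:sep}(1), this means that $E$ is an $\epsilon_d$-module. The equivalence for finite $d$ follows, with localized Day convolution corresponding to the smash product of $\epsilon_d$-modules. By (P4) and Lemmas~\ref{lem:equiv} and~\ref{lem:top},
\[
\partial_nF_E\simeq\Hom_{\cE_\infty}(\one,o_n\wedge\epsilon_n\wedge E)\simeq S^{\Ad_n}\wedge\Phi^nE.
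\]

Let $d$ be finite. By Lemma~\ref{lem:sep}(2), $\cE_d$ is generated by the objects $T^{-a}\wedge s_n\simeq\Sigma^{-\delta na}s_n$. These lie in $\Loc(o_0,\dots,o_d)$, so the orbits are compact generators of $\cE_d$. By rigidity, so are their duals. The Schwede--Shipley theorem~\cite[Theorem 4.1]{ABS} now identifies $\cE_d$ with enriched functors on $\cB_d$, by sending $E$ to
\[
o_n\longmapsto\Hom(o_n^\vee,E)\simeq F_E^{(n)}(0).
\]
The last assertion is the naturality in $\kk^n$ from Lemma~\ref{lem:equiv}.
\end{proof}

\begin{rem}\label{rem:orbital}
For $\kk=\R$, the category $\OEpi_{\leq1}$ is the orbit category of $C_2$, and $\cE_1$ is the $\infty$-category of genuine $C_2$-spectra. For $d\geq2$ and any $\kk$, the category $\OEpi_{\leq d}$ is not orbital, contrary to the assertion in~\cite[Example 10]{BDGNS}. If it were, the square $W\mapsto S(W)\times S(W)$ of the unit sphere would be a coproduct of representable functors. It is empty at $0$, nonempty at $\kk$ and connected at $\kk^2$, so it would agree with $S(W)$ in dimensions at most two. This fails at $W=\kk$. Spans therefore cannot be composed by pullback, and we have not given a geometric description of composition in $\cB_d$.
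\end{rem}

\section{Thick ideals}

From now on everything is $p$-local. The letter $K$ denotes a Morava $K$-theory $K(h)$ with $0\leq h\leq\infty$, where $K(0)=H\mathbb{Q}$ and $K(\infty)=H\F_p$. We use the standard facts, found in~\cite{HS98}, that $K$ has a K\"unneth isomorphism, that $K\wedge A$ is always a wedge of suspensions of $K$, and that for each finite $h$ there is a finite spectrum $M_h$ of type $h$. For $X\in\cC^\omega$ put
\[
t_X(n)=\type X(\kk^n),\qquad\supp_KX=\{n\mid K\wedge X(\kk^n)\not\simeq0\}.
\]
For finite $h$ we have $n\in\supp_{K(h)}X$ exactly when $t_X(n)\leq h$, and $n\in\supp_{K(\infty)}X$ exactly when $t_X(n)<\infty$. We make the same definitions on $\cE_d^\omega$ using $\Phi^n$. By Theorem~\ref{A}, $t_E(n)$ is the type of $\partial_nF_E$.

The first lemma is a standard form of the nilpotence theorem. It allows us to work with one $K$ at a time.

\begin{lem}\label{lem:nil}
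Let $\cL\subseteq\cE_\infty$ be a localizing subcategory generated by compact objects, and let $X$ be compact. If $K\wedge X\in\cL$ for every $K$, then $X\in\cL$.
\end{lem}
\begin{proof}
The localization $L$ with kernel $\cL$ preserves colimits. So the ring spectrum $R=\Hom(LX,LX)\simeq\Hom(X,LX)$ satisfies
\[
K\wedge R\simeq\Hom(X,L(K\wedge X))\simeq0
\]
for every $K$. By~\cite[Theorem 3]{HS98} its unit is nilpotent. Hence $R\simeq0$ and $LX\simeq0$.
\end{proof}

Define the \emph{period} of $K$ to be $e=2$ if $\kk=\R$ and $K\neq H\F_2$, and $e=1$ otherwise.

\begin{lem}\label{lem:homog}
Let $Y\in\thick(T^j)\subseteq\cC$. Then $n\in\supp_KY$ if and only if $n+e\in\supp_KY$. If $K\wedge Y\not\simeq0$, then
\[
K\wedge T^j\in\Loc(K\wedge\sh^iY\mid0\leq i<e).
\]
\end{lem}
\begin{proof}
Write $Y=H_\Theta$ as in (P4). Then $\sh^iY\simeq H_{\Theta_i}$, where $\Theta_i=S^{\Lin(\kk^j,\kk^i)}\wedge\Theta$. Let $R=H\F_2$ if $K=H\F_2$, and let $R=MU$ otherwise. In the second case the representation $\Lin(\kk^j,\kk^e)$ of $\Aut(j)$ has a complex structure, so in both cases it is $R$-orientable. Thus
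\[
R\wedge\sh^eY\simeq\Sigma^{\delta je}R\wedge Y.
\]
As $K\wedge R$ is a nonzero wedge of suspensions of $K$, the support of $Y$ has period $e$. For the same reason, $\Loc(K\wedge\sh^iY)$ depends only on $i$ modulo $e$.

Evaluating (P2) at $\kk^j$ shows that the Borel spectrum $\Sigma^\infty_+\Aut(j)$ lies in the thick subcategory generated by the spheres $S^{\Lin(\kk^j,\kk^i)}$ with $i\leq j$. Smash with $\Theta$ and apply $H_{(-)}$. We find that
\[
T^j\wedge\Theta\in\thick(Y,\sh Y,\dots,\sh^jY),
\]
where the action on $\Theta$ has been forgotten. If $K\wedge Y\not\simeq0$, then $K\wedge\Theta$ is a nonzero wedge of suspensions of $K$, and the result follows.
\end{proof}

The inequalities that define admissibility come from Smith theory.

\begin{lem}\label{lem:smith}
Let $X\in\cC^\omega$. If $n\in\supp_KX$, then $n+e\in\supp_KX$. The function $t_X$ is admissible.
\end{lem}
\begin{proof}
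Let $\Gamma=C_2$ if $\kk=\R$ and $K=H\F_2$, and let $\Gamma$ be the circle otherwise. Then $\Gamma\subseteq\Aut(e)$ acts freely on the unit sphere of $\kk^e$, and $K_*(B\Gamma)$ has infinite rank over $K_*$. The cofibre of
\[
X(\kk^n)\wedge B\Gamma_+\longrightarrow X(\kk^n\oplus\kk^e)_{h\Gamma}
\]
is a finite spectrum. Indeed, it is enough to check this for $X=T^j$, where the cofibre is a suspension of $(S(\Lin(\kk^j,\kk^e))/\Gamma)_+$. So if $X(\kk^{n+e})$ is $K$-acyclic, then $K_*X(\kk^n)\otimes_{K_*}K_*(B\Gamma)$ has finite rank. This forces $K_*X(\kk^n)=0$.

It remains to show that $t_X(n+1)\leq t_X(n)+1$ when $\kk=\R$ and $p=2$. Let $\sigma$ be the sign representation of $C_2$. The diagram $X(\R^n)\to X(\R^n\oplus\sigma)$ is a presheaf of spectra on the orbit category of $C_2$. It therefore determines a genuine $C_2$-spectrum with geometric fixed points $X(\R^n)$ and underlying spectrum $X(\R^{n+1})$. This construction is exact and sends $T^j$ to a representation sphere, so it preserves compact objects. By Balmer and Sanders~\cite{BS17}, the type of the underlying spectrum of a compact $2$-local $C_2$-spectrum exceeds the type of its geometric fixed points by at most one.
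\end{proof}

When the period is two we need compact functors that separate the parities. At the prime $2$ they come from the Kahn--Priddy theorem, whose use here is close to its role in Kuhn's work on Tate vanishing~\cite{Kuh04}.

\begin{lem}\label{lem:parity}
Suppose that $e=2$. For some $r$ there is a functor $Z_0\in\thick(T^r)$ such that $\supp_KZ_0$ is the set of even numbers. Consequently, the support of $Z_1=\sh Z_0$ is the set of odd numbers. If $p$ is odd, we may arrange that $Z_0$ vanishes in odd dimensions.
\end{lem}
\begin{proof}
Let $\iota\colon T\to T$ be induced by $-1\in O(1)$. On $T(\R^n)$ it has degree $(-1)^n$. If $p$ is odd or $K=H\mathbb{Q}$, take $Z_0$ to be the cofibre of $1-\iota$.

Now let $p=2$ and $K=K(h)$ with $0<h<\infty$. Regard $\Sigma^\infty\RP^{r-1}$ as the fibre of $\Sigma^\infty_+\RP^{r-1}\to\Sph$. The reflection map $\RP^{r-1}\to O(r)$ and the action of $O(r)$ on $T^r$ give a map
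\[
g\colon\Sigma^\infty\RP^{r-1}\wedge T^r\longrightarrow T^r.
\]
At $W=0$ the action is trivial, so $g$ is null. At $W=\R$ it is the $r$-fold suspension of the restriction of the Kahn--Priddy map $\lambda\colon\Sigma^\infty\RP^\infty\to\Sph$. The Kahn--Priddy theorem~\cite{KP78,Ada73} states that $\Omega^\infty\lambda$ has a $2$-local section over the base component. So every map to $\Sph$ from the suspension spectrum of a connected complex lifts along $\lambda$.

By the periodicity theorem~\cite[Theorem 9]{HS98}, $M_h$ has a self-map $v\colon\Sigma^aM_h\to M_h$ that is an isomorphism on $K(h)_*$, with $a>0$. After replacing $v$ by a power, we may assume that $\Sigma^aM_h\wedge M_h^\vee$ is the suspension spectrum of a connected complex. Then $v$ lifts along $\lambda\wedge M_h$. By compactness the lift is a map $u\colon\Sigma^aM_h\to\RP^{r-1}\wedge M_h$ for some $r$. Let $Z_0$ be the cofibre of
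\[
\Sigma^aM_h\wedge T^r\xrightarrow{\ u\ }\RP^{r-1}\wedge M_h\wedge T^r\xrightarrow{\ g\ }M_h\wedge T^r.
\]
Then $Z_0(0)$ is the cofibre of a null map and is not $K$-acyclic. On the other hand, $Z_0(\R)$ is a suspension of the cofibre of $v$, which is $K$-acyclic. Lemma~\ref{lem:homog} now determines the whole support.
\end{proof}

The following lemma is the main step towards Theorem~\ref{B}.

\begin{lem}\label{lem:main}
Let $X,Y\in\cC^\omega$ satisfy $\supp_KX\subseteq\supp_KY$. Then $K\wedge X\wedge T^a\in\Locid(Y)$ for some $a\geq0$.
\end{lem}
\begin{proof}
Suppose first that $Y$ is a finite wedge of functors $Y_j\in\thick(T^j)$. If $K\wedge Y\simeq0$, then $K\wedge X\simeq0$, so assume otherwise. When $e=1$, apply Lemma~\ref{lem:homog} to a summand with $K\wedge Y_j\not\simeq0$. It gives $K\wedge T^j\in\Locid(Y)$, and we smash with $X$.

When $e=2$, take $Z_0$ and $Z_1$ from Lemma~\ref{lem:parity}. Lemma~\ref{lem:homog} gives $K\wedge T^r\in\Loc(K\wedge Z_0,K\wedge Z_1)$. So it suffices to show, for $i=0,1$, that
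\[
K\wedge X\wedge Z_i\wedge T^a\in\Locid(Y)\quad\text{for all large }a.
\]
If $\supp_KX$ contains no number of parity $i$, this functor is zero. Otherwise there is a summand $Y_j$ for which $Y'=Y_j\wedge Z_i\in\thick(T^{j+r})$ has nonempty support. Lemma~\ref{lem:homog} then gives
\[
K\wedge T^{j+r}\in\Loc(K\wedge Y',K\wedge\sh Y').
\]
The support of $Y'$ consists of numbers of parity $i$, so $K\wedge Z_i\wedge\sh Y'\simeq0$. Smashing with $X\wedge Z_i$ therefore leaves
\[
K\wedge X\wedge Z_i\wedge T^{j+r}\in\Loc(K\wedge X\wedge Z_i\wedge Y')\subseteq\Locid(Y).
\]

For general $Y$, use Lemma~\ref{lem:split} to choose $N\geq1$ such that $\sh^NY$ is a wedge of the kind just treated. The compact functors $\sh^NX$ and $\sh^NY$ inherit the inclusion of supports. So for some $a$, the functor $X'=K\wedge X\wedge T^a$ satisfies $\sh^NX'\in\Locid(\sh^NY)$. Applying $\ind$ and Lemma~\ref{lem:ind}, we obtain
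\[
X'\wedge o_N\in\Locid(Y).
\]
Next, Lemma~\ref{lem:sep}(2) shows that $X'\wedge s_n$ is a wedge of suspensions of $K\wedge s_n$, and is zero unless $n\in\supp_KX$. For such $n$, a suspension of $K\wedge s_n$ is a retract of $K\wedge Y\wedge s_n$. Hence every $X'\wedge s_n$ lies in $\Locid(Y)$, and therefore
\[
X'\wedge\epsilon_{N-1}\in\Locid(Y).
\]
Finally, $\one\in\Locid(o_N,\epsilon_{N-1})$ by Lemma~\ref{lem:sep}(1), so $X'\in\Locid(Y)$.
\end{proof}

\begin{lem}\label{lem:realize}
Every admissible function on $\N$ is equal to $t_X$ for some $X\in\cC^\omega$.
\end{lem}
\begin{proof}
For $n,h\in\N$ put $X_{n,h}=o_n\wedge M_h\wedge Z$. Here $Z=\one$ if $\kk\neq\R$. If $\kk=\R$, then $Z$ is the functor $Z_i$ of Lemma~\ref{lem:parity} for $K(h)$, with $i\equiv n$ modulo $2$. The spectrum $o_n(\kk^m)$ is zero for $m<n$, and has $\Sph$ as a retract for $m\geq n$. So the type of $X_{n,h}(\kk^m)$ is
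\begin{itemize}
\item $\infty$ if $m<n$;
\item $h$ if $m\geq n$ and either $\kk\neq\R$ or $m-n$ is even;
\item at least $h+1$ in the remaining case if $p=2$, and $\infty$ if $p$ is odd.
\end{itemize}
If $t$ is admissible and $t(n)=h$, it follows that $t_{X_{n,h}}\geq t$, with equality at $n$.

The function $t$ is non-increasing on each parity class, so it takes finitely many values there. For each class and each finite value $h$ on it, choose the least $n$ in the class with $t(n)=h$. The wedge $X$ of the corresponding functors $X_{n,h}$ is compact and has $t_X=t$.
\end{proof}

\begin{thm}[Theorem~\ref{B}]
For $0\leq d\leq\infty$, the assignment $t\mapsto\cI_t=\{X\mid t_X\geq t\}$ is a bijection from admissible functions to thick ideals of $\cE_d^\omega$. Every admissible function is equal to $t_X$ for some $X\in\cE_d^\omega$.
\end{thm}
\begin{proof}
Let $d=\infty$. Smashing with $T$ changes neither types nor membership of ideals, so we may assume that the compact objects under discussion come from $\cC^\omega$. Each $\cI_t$ is a thick ideal, and Lemma~\ref{lem:realize} shows that $\cI_t$ determines $t$.

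Let $\cI$ be a thick ideal, and put $t(n)=\min_{Y\in\cI}t_Y(n)$. This function is admissible by Lemma~\ref{lem:smith}, and $\cI\subseteq\cI_t$. Take $X\in\cI_t$ and fix $K$. Each element of $\supp_KX$ lies in $\supp_KY$ for some $Y\in\cI$. Choose such a $Y$ for the least element of $\supp_KX$ in each residue class modulo $e$, and take the wedge of these choices. By Lemma~\ref{lem:smith}, we obtain $Y\in\cI$ with $\supp_KX\subseteq\supp_KY$.

Since $T$ is invertible in $\cE_\infty$, Lemma~\ref{lem:main} gives $K\wedge X\in\Locid(\cI)=\Loc(\cI)$. This holds for every $K$, so $X\in\Loc(\cI)$ by Lemma~\ref{lem:nil}. The compact objects of $\Loc(\cI)$ are those of $\cI$, by~\cite{Nee92}. Thus $\cI=\cI_t$.

For finite $d$, Lemma~\ref{lem:sep}(1) exhibits $\cE_d$ as the quotient of $\cE_\infty$ by $\Locid(o_{d+1})$. By~\cite{Nee92}, $\cE_d^\omega$ is the idempotent completion of the quotient of $\cE_\infty^\omega$ by the thick ideal generated by $o_{d+1}$. Its thick ideals therefore correspond to the ideals $\cI_t$ containing $o_{d+1}$, that is, to admissible functions on $\N$ vanishing above $d$. Extension by zero identifies these with admissible functions on $\{0,\dots,d\}$. The quotient functor commutes with $\Phi^n$ for $n\leq d$, which gives the stated form of the bijection and the last assertion.
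\end{proof}

\begin{cor}\label{cor:spc}
For finite $n\leq d$ and $0\leq h\leq\infty$, put
\[
\cP(n,h)=\{F\in\Poly^{\leq d}(\Virt,\Sp_{(p)})^\omega\mid K(h)\wedge\partial_nF\simeq0\}.
\]
We have $\cP(n,h)\subseteq\cP(m,h')$ if and only if $n\geq m$ and one of the following holds:
\begin{enumerate}
\item $h\geq h'$, and either $\kk\neq\R$ or $n-m$ is even;
\item $h\geq h'+1$, $\kk=\R$, $p=2$ and $n-m$ is odd.
\end{enumerate}
For finite $d$, the $\cP(n,h)$ are exactly the prime ideals. For $d=\infty$, the further primes are the intersections $\bigcap_n\cP(n,h)$. Here $n$ runs over $\N$ if $\kk\neq\R$, and over either parity class if $\kk=\R$.
\end{cor}
\begin{proof}
The listed inclusions follow from Lemma~\ref{lem:smith}, and the functors $X_{m,h''}$ of Lemma~\ref{lem:realize} exclude all others. Each $\cP(n,h)$ is prime by the K\"unneth isomorphism, and a decreasing intersection of primes is prime. The ideal $\cI_t$ is the intersection of the $\cP(n,t(n)-1)$ over those $n$ with $t(n)>0$. Since $t$ is eventually constant on each parity class, $\cI_t$ is a finite intersection of the listed primes. A prime that is a finite intersection of ideals is equal to one of them.
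\end{proof}

We finish by returning to functors on $\Vect$. For $X\in\cC^\omega$, the constant functor $P_0X$ is a finite spectrum, and we put $t_X(\infty)=\type P_0X$.

\begin{thm}[Theorem~\ref{C}]
The assignment $t\mapsto\{X\mid t_X\geq t\}$ is a bijection to the radical thick ideals of $\cC^\omega$ from the functions $t\colon\N\cup\{\infty\}\to\N\cup\{\infty\}$ that are admissible on $\N$ and satisfy $t(n)\leq t(\infty)$ for all large $n$.
\end{thm}
\begin{proof}
Evaluation and $P_0X=\colim_nX(\kk^n)$ are symmetric monoidal, so the displayed subcategories are radical thick ideals. By Lemma~\ref{lem:split}, $P_0X$ is a retract of $X(\kk^n)$ for all large $n$. Together with Lemma~\ref{lem:smith}, this shows that each $t_X$ satisfies the stated conditions. The same then holds for any pointwise minimum of such functions.

Conversely, given $t$, choose $X$ realizing its restriction to $\N$. Choose $N$ with $t(n)\leq t(\infty)$ for all $n\geq N$, and put $M_\infty=0$. Since $P_0T\simeq0$ and $P_0o_N\simeq\Sph$, the functor
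\[
(X\wedge T)\vee(o_N\wedge M_{t(\infty)})
\]
realizes $t$. So the assignment is injective.

Let $\cI$ be a radical thick ideal, put $t=\min_{Y\in\cI}t_Y$, and suppose that $t_X\geq t$. A radical ideal is the intersection of the primes containing it~\cite[Lemma 4.2]{Bal05}. So we must show that $X$ lies in each prime $\cP\supseteq\cI$.

By Theorem~\ref{B}, the image of $X$ in $\cE_\infty^\omega$ lies in the thick ideal generated by $\cI$. As $\cE_\infty^\omega$ is the telescope of $T\wedge-$, we have $X\wedge T^a\in\cI$ for some $a$. If $T\notin\cP$, this gives $X\in\cP$. If $T\in\cP$, then $\cP$ contains the fibre of $Y\to P_0Y$ for every compact $Y$, since that fibre lies in $\thick(T^j\mid j\geq1)$. Thus $Y\in\cP$ exactly when $P_0Y\in\cP$. Choose $Y\in\cI$ with $t_Y(\infty)=t(\infty)$. The thick subcategory theorem~\cite[Theorem 7]{HS98} gives $P_0X\in\thick(P_0Y)\subseteq\cP$, and hence $X\in\cP$.
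\end{proof}

\begin{rem}
The restriction to radical ideals in Theorem~\ref{C} is needed: $P_1$ annihilates the ideal generated by $T^2$, but does not annihilate $T$. The theorem also determines the radical ideals for Day convolution on $\cC^\omega$. Indeed, by Lemma~\ref{lem:fourier}, sending $X$ to $W\mapsto\Hom(X,T^W)$ is an anti-equivalence of $\cC^\omega$ that takes Day convolution to the pointwise smash product.
\end{rem}

\end{document}
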